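\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\LET}[2]{\kw{let}\;#1\;\kw{in}\;#2}
\newcommand{\CASE}[2]{\kw{case}\;#1\;\kw{of}\;\{#2\}}
\newcommand{\IF}[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand{\AMB}[2]{\kw{amb}\;#1\;#2}
\newcommand{\SEQ}[2]{\kw{seq}\;#1\;#2}
\newcommand{\amb}{\texttt{amb}}
\newcommand{\conv}{{\Downarrow}}
\newcommand{\ctx}{\lesssim^{\mathit{ctx}}}
\newcommand{\ev}{\lesssim^{\mathit{ev}}}
\newcommand{\ciu}{\lesssim^{\mathit{ciu}}}
\newcommand{\fl}[2]{#1\langle #2\rangle}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\pLR}{\mathsf{LR}}
\newcommand{\pG}{\mathsf{G}_t}
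\newcommand{\pF}{\mathsf{F}}

\title{Context Lemmas for McCarthy's Amb and Fair Concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
McCarthy's \amb{} evaluates two expressions fairly in parallel and returns a
result of either. It differs from other choice operators in its divergence
behaviour, and for this observation the context lemma is known to fail under
call-by-name. We prove that it holds under call-by-need: in the lazy lambda
calculus with recursive \texttt{let}, constructors, \texttt{seq} and \amb,
contextual approximation for fair must-convergence is determined by evaluation
contexts. Earlier context lemmas for call-by-need \amb{} concern observations
that do not depend on fairness. Cyclic sharing is essential, since the lemma
fails when \texttt{let} is not recursive. The proof is an induction over
countable ordinals that count rounds of a fair scheduler. The same method gives
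a CIU theorem for fair termination in a call-by-value language with threads,
higher-order references and compare-and-swap.
\end{abstract}

\section{Introduction}

Fairness allows a program to wait for one of several computations without
knowing which of them will finish. Its simplest form in a functional language
is McCarthy's operator \amb~\cite{McCarthy}, which runs both of its arguments
and can diverge only if both of them can. In this paper we prove a context
lemma for the divergence behaviour of \amb{} in a call-by-need language, and a
corresponding theorem for fairly scheduled threads with higher-order store.

A context lemma~\cite{Milner}, or CIU theorem~\cite{MasonTalcott}, says that a
term may be replaced by another everywhere in a program if it may be replaced
at a single position that is about to be evaluated. Such operational tools
matter especially for \amb, which has no least fixed point semantics that is
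sensitive to divergence~\cite{LLP}. Hughes and Moran~\cite{HughesMoran} gave an
operational semantics for \amb{} with sharing, and Moran~\cite{Moran} developed
operational theories for both call-by-name and call-by-need. His context lemma
for call-by-need deals with convergent behaviour, where \amb{} acts like
erratic choice. To our knowledge, the context lemma for divergence has remained
open since then.

For call-by-name, Levy~\cite{Levy} showed that the context lemma is false,
although it holds if \amb{} is confined to ground types. For call-by-need,
Sabel and Schmidt-Schau\ss~\cite{SabelSS} obtained a context lemma by changing
the observation. They ask that every reduct of a program can still reach a
value, a property now called should-convergence. Their generic context
lemmas~\cite{SSSabel} also cover the absence of all infinite reductions.
Neither observation expresses termination under a fair scheduler. A program
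that repeatedly makes an erratic choice between stopping and trying again is
should-convergent, but it has a fair infinite run. A race between a value and a
loop has an infinite reduction, but no fair one.

The situation for threads is similar. Context lemmas are known for may- and
should-convergence~\cite{NSSS}. For fair behaviour there is a fully abstract
model of a first-order language~\cite{Brookes}, and there are sound logics for
termination-preserving refinement~\cite{TJH,Simuliris}, but we know of no CIU
theorem for a higher-order language. CIU theorems for must-convergence do hold
for countable erratic choice~\cite{Lassen,BBS}, and countable choice can
simulate a fair scheduler~\cite{AptOlderog}. However, that simulation rewrites
the whole program, including the two terms being compared, so a hypothesis
about those terms no longer applies.

Here we leave the two terms intact and let the context enforce just one
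obligation of the scheduler at a time. A recursive \texttt{let} is enough for
this, and so is a single reference cell.

\subsection*{Overview of the technical development}

Suppose that any single use of $e$ can be replaced by $e'$ without introducing
fair divergence. A run of $C[e']$ may use $e'$ infinitely often. If we turn
these uses into uses of $e$ one by one, each replacement yields a new fair
divergent run. The new run may postpone a pending step further than the old one
did, so the limit of these runs need not be fair.

In Section~\ref{sec:strat} we assign a countable ordinal to each fairly
convergent state, together with a task $t$ whose next step lowers the ordinal.
In Section~\ref{sec:amb} we argue by induction on this ordinal. In the main
case $t$ is a heap variable bound to an \amb{} that is ready to return, and we
fill the holes of the context with the \emph{gate}
\[
e\oplus(\SEQ{t}{e'}),
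\]
where $\oplus$ is erratic choice. The gate allows $e$ at any time, and $e'$
only after $t$ has returned. The gated program therefore converges by the
induction hypothesis. A fair run without the gate uses $e'$ only finitely often
before $t$ returns, and these uses can be introduced into the gated program one
at a time. Section~\ref{sec:threads} carries out the argument for threads, with
a Boolean flag as the gate.

\subsection*{Summary of contributions}

We prove the context lemma for fair must-convergence in a call-by-need calculus
with unrestricted \amb{} (Theorem~\ref{thm:main}), and the CIU theorem for fair
termination of higher-order concurrent programs (Theorem~\ref{thm:ciu}). In
Section~\ref{sec:app} we derive laws for \amb{} and sharing, and show that the
context lemma fails if \texttt{let} is not recursive
(Theorem~\ref{thm:acyclic}).

\section{A call-by-need calculus with amb}
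\label{sec:lang}

\subsection*{Syntax and operational semantics}

Values and terms are given by the grammar
\begin{align*}
V &::= \lambda x.M \mid c\,\vec x\\
M,N,e &::= V \mid x \mid x\,y \mid \CASE{x}{c_i\,\vec x_i\to M_i}_i
 \mid \SEQ{x}{M} \mid \AMB{x}{y} \mid \LET{\vec x=\vec M}{N}.
\end{align*}
Here $c$ ranges over countably many constructors of fixed arities, the branches
of a \texttt{case} have distinct constructors, and \texttt{let} is recursive.
Terms are identified up to renaming of bound variables. As
in~\cite{Launchbury}, compound operands are named by \texttt{let}. For
instance, $\AMB{M}{N}$ abbreviates $\LET{x=M,\,y=N}{\AMB{x}{y}}$ with $x,y$
fresh. Erratic choice and a divergent term have their usual definitions, with
$a,b,d,u$ fresh:
\[
M\oplus N=\bigl(\LET{a=\lambda u.M,\ b=\lambda u.N,\ d=\AMB{a}{b}}{d\,d}\bigr),
\qquad \Omega=(\LET{x=x}{x}).
\]

A \emph{heap} $H$ is a finite map from variables to terms whose free variables
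lie in its domain, with one variable of the domain distinguished as the
\emph{root}. We write $H,s\mapsto M$ to display one binding of a heap.
Figure~\ref{fig:steps} defines the steps at a variable $x$. Each step rewrites
the binding of $x$ and \emph{reads} at most one value. A value is never
overwritten. A variable whose binding is stuck simply never gets a value. All
our notions are invariant under renaming, so we choose fresh names as
convenient.

\begin{figure}[t]
\[
\begin{array}{l|l|l}
\text{binding of }x & \text{condition} & \text{new binding of }x\\\hline
y & H(y)=V & V\\
y\,z & H(y)=\lambda u.M & M[z/u]\\
\CASE{y}{\ldots c\,\vec u\to M\ldots} & H(y)=c\,\vec z & M[\vec z/\vec u]\\
\SEQ{y}{M} & H(y)=V & M\\
\AMB{y}{z} & H(y)=V\text{ or }H(z)=V & V\\
\LET{\vec y=\vec M}{N} & \vec y\text{ fresh} & N\text{, and }\vec y\mapsto\vec M\text{ is added}
\end{array}
\]
\caption{Steps at a variable $x$ in a heap $H$}
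\label{fig:steps}
\end{figure}

The first four bindings in the figure \emph{await} $y$, and $\AMB{y}{z}$ awaits
both $y$ and $z$. The \emph{demanded} variables of a heap form the least set
that contains the root and contains every variable awaited by the binding of a
member.

We use the same definition of fairness for several transition systems.

\begin{defi}[Fair must-convergence]
A \emph{system} consists of a set of states, a countable set of \emph{tasks}, a
step relation $\to_t$ for each task $t$, and a set of \emph{final} states that
is closed under steps. Each state has countably many successors. A task $t$ is
\emph{enabled} in a state that has a $t$-step.

A \emph{run} is an infinite sequence of consecutive steps and idle moves, where
an idle move leaves the state unchanged. It is \emph{fair} if every task that
is eventually always enabled takes infinitely many steps. It is
\emph{divergent} if it is fair and contains no final state. A state $c$
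\emph{converges}, written $c\conv$, if no divergent run starts from $c$.
\end{defi}

The \emph{lazy system} has heaps as states and variables as tasks. Its steps
are the steps at demanded variables, and a heap is final if its root is bound
to a value. For a closed term $M$, we write $M\conv$ if the heap
$\{r\mapsto M\}$ converges in this system.

\subsection*{Contextual approximation}

\begin{defi}[Contextual approximation]
We write $e\ctx e'$ if $C[e]\conv$ implies $C[e']\conv$ for every context $C$
that closes both terms, and $e\cong e'$ if $e\ctx e'$ and $e'\ctx e$.
\end{defi}

\begin{defi}[Approximation in evaluation contexts]
An \emph{evaluation context} is a heap $H,s\mapsto[\cdot]$ with one missing
binding, in which $s$ is demanded. We write $e\ev e'$ if $(H,s\mapsto e)\conv$
implies $(H,s\mapsto e')\conv$ for every evaluation context that binds the free
variables of $e$ and $e'$.
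\end{defi}

The hole of an evaluation context is not under a $\lambda$, so it is evaluated
at most once. The free variables of the term in the hole may depend on $s$.

\begin{thm}[Context lemma]
\label{thm:main}
For all terms $e$ and $e'$, we have $e\ctx e'$ if and only if $e\ev e'$.
\end{thm}

The proof is given in Section~\ref{sec:amb}.

\section{Stratified fair convergence}
\label{sec:strat}

In any system, convergence is preserved by steps, and a fair run that contains
a convergent state contains a final state. Both facts hold because fairness
does not depend on finite prefixes.

A system is \emph{persistent} if an enabled task stays enabled under the steps
of other tasks. A run of such a system is fair exactly when every enabled task
eventually takes a step. In this section all systems are persistent.

A task $t$ is \emph{independent} in $c$ if it is enabled in $c$ and, whenever
$c\to^*d$ without $t$-steps and $d\to_t d'$, the state $d'$ is reachable from
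some $t$-successor of $c$.

\begin{lem}[Independent tasks]
\label{lem:indep}
If $t$ is independent in $c$, then $c$ converges if and only if all its
$t$-successors do.
\end{lem}
\begin{proof}
One direction is preservation of convergence. For the other, a fair run from
$c$ has a first $t$-step. The state after that step is reachable from a
convergent state, and so it converges.
\end{proof}

A \emph{$t$-round} from $c$ is a finite sequence of steps from $c$ that
contains a $t$-step. We define $c\conv_\beta$ by recursion on the ordinal
$\beta$. It holds if $c$ is final, or if some task $t$ is enabled in $c$ and
every $t$-round from $c$ ends in a state $c'$ with $c'\conv_\nu$ for some
$\nu<\beta$.

This is a form of the method of helpful directions~\cite{LPS,GFMR}.
Birkedal, Bizjak and Schwinghammer~\cite{BBS} use a stratification of
must-convergence over $\omega_1$ to prove a CIU theorem for countable choice.
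Their index counts reduction steps, whereas here it has to count rounds.

\begin{lem}[Stratification]
\label{lem:strat}
$c\conv$ if and only if $c\conv_\beta$ for some $\beta<\omega_1$.
\end{lem}
\begin{proof}
The implication from right to left is an induction on $\beta$, since a fair run
from a state in which $t$ is enabled begins with a $t$-round.

For the converse, call $c$ \emph{unranked} if $c\conv_\beta$ fails for all
$\beta<\omega_1$. An unranked state is not final. If $t$ is enabled in it, then
some $t$-round ends in an unranked state: there are only countably many end
states, and countably many countable ordinals have a countable strict upper
bound. List the tasks as $t_0,t_1,\ldots$ with each occurring infinitely often.
Starting from an unranked state, at stage $i$ append such a $t_i$-round if
$t_i$ is enabled, and an idle move otherwise. The resulting run is fair. It
contains no final state, because final states are closed under steps and
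unranked states occur infinitely often.
\end{proof}

\section{Context lemma for amb}
\label{sec:amb}

\subsection*{Parallel evaluation}

The lazy system is not persistent, because the losing operand of an \amb{} may
cease to be demanded. The \emph{parallel system} has the same states and final
states, but allows steps at all variables. It is persistent, because values are
never overwritten. We first show that it has the same convergent heaps. (For a
deterministic counterpart, see Jeffrey~\cite{Jeffrey}.)

\begin{lem}[Speculation]
\label{lem:spec}
A heap has a divergent lazy run if and only if it has a divergent parallel run.
\end{lem}
\begin{proof}
Let $\rho$ be a divergent lazy run. Call a variable \emph{retired} at a given
time if $\rho$ has no later step at it. We build a parallel run $\sigma$ by
inserting steps into $\rho$. After each move of $\rho$, we go through the
retired variables of the current heap and let each take one step if it can.
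Inserted steps allocate names that $\rho$ does not use, so these names are
retired from the start.

An inserted step changes neither a binding that $\rho$ will rewrite nor a
value. Thus the steps of $\rho$ remain possible, and a variable that gets a
value in $\rho$ gets the same value in $\sigma$. The run $\sigma$ is fair,
since every allocated variable either takes infinitely many steps of $\rho$ or
is offered infinitely many inserted steps.

Let $B$ be the least set that contains the root and has the following property:
if $x\in B$ takes finitely many steps in $\rho$, its last binding awaits $y$,
and $y$ never gets a value in $\rho$, then $y\in B$. Every member of $B$ is
eventually always demanded in $\rho$, and never gets a value there. We claim
that no inserted step is at a member of $B$. Otherwise consider the first such
step, at $x$ say. It rewrites the last binding $M$ that $x$ has in $\rho$. No
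rule ever applies to this binding in $\rho$, since it would then apply forever,
contrary to fairness. So $M$ is not a \texttt{let}, and the inserted step reads
a value at an awaited variable $y$ that never gets a value in $\rho$. Then
$y\in B$, and $y$ has taken an earlier inserted step, a contradiction. In
particular the root takes no inserted step, so $\sigma$ is divergent.

Conversely, let $\rho$ be a divergent parallel run. We build a lazy run
$\sigma$ from steps of $\rho$, keeping their choices and fresh names, and
keeping their order at each variable. Visit the variables so that each is
visited infinitely often. On visiting $x$, perform its first unused step from
$\rho$ if there is one, $x$ is demanded, and the variable that this step reads,
if any, already has its value. Otherwise make an idle move. Every binding that
occurs in $\sigma$ occurs in $\rho$, so the root never gets a value.

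We claim that a variable that is eventually always demanded in $\sigma$ uses
all its steps from $\rho$. If not, choose a counterexample $x$ whose first
unused step comes earliest in $\rho$. The binding of $x$ in $\sigma$ is
eventually the one rewritten by that step. If the step reads a variable $y$,
then $y$ is eventually always demanded as well, and all steps at $y$ come
earlier in $\rho$. By minimality they are all used, so $y$ gets its value in
$\sigma$. Whether or not the step reads a variable, it is therefore performed
at some visit to $x$, a contradiction.

Now suppose that $x$ is eventually always enabled in $\sigma$ and takes
finitely many steps. By the claim, its last binding is the same in $\sigma$ and
$\rho$. Any value that enables it in $\sigma$ also appears in $\rho$, which
contradicts the fairness of $\rho$. Hence $\sigma$ is fair.
\end{proof}

\begin{rem}
\label{rem:fair}
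The first half of the proof uses fairness only for variables that are connected
to the root by a chain of awaiting bindings that no longer change. Requiring
fairness just for those variables, as a scheduler does that alternates between
the operands of each unresolved \amb, therefore defines the same predicate
$\conv$.
\end{rem}

From now on heaps are evaluated in the parallel system.

\begin{lem}[Basic properties]\
\label{lem:basic}
\begin{enumerate}
\item An enabled variable is independent if its binding is not an \amb, or is
an \amb{} whose operands both have values.
\item If $H\subseteq H'$ are heaps with the same root, then $H\conv$ if and
only if $H'\conv$.
\item If $w\neq y$, then $(H,w\mapsto y)\conv$ if and only if $H[y/w]\conv$,
where the substitution applies also to the root.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every value that the next step at this variable can read is already
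present. That step can thus be performed first, and the steps that preceded it
remain possible.

(2) The variables of $H$, and those that they allocate, never read the other
variables. So a fair run of $H'$ restricts to a fair run of $H$. A fair run of
$H$ extends to one of $H'$ by scheduling the other variables fairly.

(3) In every heap reachable from $H,w\mapsto y$, the variable $w$ is bound to
$y$ or to the value of $y$. Deleting $w$ and substituting $y$ for it sends the
step at $w$ to an idle move, and every other step to a step at the same
variable. In a fair run, $w$ eventually gets a value if $y$ does. Hence a
variable that is enabled in the image is eventually enabled in the run, and if
the image is final then the run becomes final. So divergent runs are sent to
divergent runs. Conversely, lift a divergent run of $H[y/w]$ by performing the
step at $w$ as soon as $y$ has a value. Apart from this step, the two runs have
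the same enabled variables, and the lifted run is divergent.
\end{proof}

For the rest of the section fix $e$ and $e'$, and let $\vec x$ list their free
variables. We write $e(\vec y)$ for $e[\vec y/\vec x]$, and likewise for $e'$.
The variables $\vec y$ need not be distinct.

\begin{lem}[Single instances]
\label{lem:single}
If $e\ev e'$, then $(H,s\mapsto e(\vec y))\conv$ implies
$(H,s\mapsto e'(\vec y))\conv$, for all $\vec y$ in the domain of the heap and
whether or not $s$ is demanded.
\end{lem}
\begin{proof}
Rename the heap apart from $\vec x$. By Lemma~\ref{lem:basic}(3) we may add the
bindings $\vec x\mapsto\vec y$ and bind $s$ to $e$ or $e'$ itself. Let $r$ be
the root. Add fresh bindings $r_1\mapsto\SEQ{s}{r}$ and
$r_0\mapsto\AMB{r_1}{r}$, which is harmless by Lemma~\ref{lem:basic}(2). In a
fair run $r_0$ gets a value if and only if $r$ does, so we may make $r_0$ the
root. Now $s$ is demanded, and $e\ev e'$ applies.
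\end{proof}

\subsection*{Templates}

To follow the copies of a hole through a run, we use holes with explicit
arguments (see, e.g.,~\cite{Sands}). A \emph{template} is a heap over the
syntax extended by terms $\Box\vec y$, where $\vec y$ has the length of
$\vec x$. These terms are not values. We write $\fl{K}{e}$ for the heap
obtained from the template $K$ by replacing every $\Box\vec y$ with
$e(\vec y)$, and likewise for $e'$. This operation commutes with substitution
of variables.

Templates take the steps of Figure~\ref{fig:steps} at all variables. In
addition, a binding $s\mapsto\Box\vec y$ can take a step that \emph{opens} it,
according to one of four policies:
\[
\begin{array}{ll}
\pL: & \text{to } e(\vec y);\\
\pR: & \text{to } e'(\vec y);\\
\pLR: & \text{to } e(\vec y)\text{ or to }e'(\vec y);\\
\pG: & \text{to } e(\vec y)\text{, or to }e'(\vec y)\text{ provided that the variable $t$ has a value.}
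\end{array}
\]
Each policy $\pi$ gives a persistent system, with convergence predicate
$\conv^\pi$. The four systems have the same enabled tasks and the same final
states. Lemma~\ref{lem:basic}(1) holds under $\pLR$, with the same proof.

A variable $t$ is a \emph{trigger} in $K$ if it is bound to a value or to an
enabled \amb. A trigger remains a trigger under steps, and it gets a value in
every fair run. We write $\fl{K}{g_t}$ for the result of replacing every
$\Box\vec y$ with the gate
\[
e(\vec y)\oplus(\SEQ{t}{e'(\vec y)}),
\]
renaming bound variables so that $t$ is not captured. This heap is in general
cyclic, since $t$ may itself depend on bindings that contain holes.

\begin{lem}[Definability]\
\label{lem:def}
\begin{enumerate}
\item $K\conv^\pL$ if and only if $\fl{K}{e}\conv$, and $K\conv^\pR$ if and
only if $\fl{K}{e'}\conv$.
\item If $t$ is a trigger in $K$, then $K\conv^{\pG}$ if and only if
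$\fl{K}{g_t}\conv$.
\end{enumerate}
\end{lem}
\begin{proof}
We translate divergent runs in both directions.

(1) By symmetry we consider $\pL$. If no variable of a template is bound to a
hole, then the template and its filling have corresponding steps, and one is
final exactly when the other is. Since $e$ contains no holes, any template
reaches this form by finitely many openings, and these do not change its
filling. So a divergent run of $\fl{K}{e}$ lifts to a divergent $\pL$-run in
which holes are opened at once.

Conversely, filling sends openings to idle moves and other steps to steps. In a
fair $\pL$-run, every hole that is the binding of a variable is eventually
opened. Hence a variable that has a value in the image eventually has the
corresponding value in the run, and in particular this holds for the root.
Suppose that $x$ is eventually always enabled in the image, with no further
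steps. In the run, $x$ takes at most one further step, an opening. Its binding
then has the same outermost form as in the image, and any value it needs
eventually appears. This contradicts fairness. So the image of a divergent run
is divergent.

(2) An opening under $\pG$ is simulated by the three steps of $\oplus$,
followed in the case of $e'$ by the step of \texttt{seq}. The auxiliary
variables $a,b,d$ of $\oplus$ are then bound to values that are never read
again. Between these blocks of steps, the template and the heap have the same
enabled variables. So divergent runs of $K$ give divergent runs of
$\fl{K}{g_t}$.

Conversely, follow a run of $\fl{K}{g_t}$ by a template. Ignore the auxiliary
variables of gates, and regard a variable that is executing a gate as bound to
the hole until its binding becomes $e(\vec y)$ or $e'(\vec y)$. That step is an
opening permitted by $\pG$. The earlier steps of the gate become idle moves,
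and all other steps are steps of the template. A variable of the template has a
value exactly when it has one in the heap. In a fair run $t$ gets a value, so
every gate that is the binding of a variable is completed. Thus every such hole
is opened, and a divergent run gives a divergent $\pG$-run.
\end{proof}

\begin{lem}[Exchange]
\label{lem:exch}
Assume $e\ev e'$. Let $K,s\mapsto\Box\vec y$ be a template, and let $\pi$ be
either $\pLR$ or $\pG$ for a trigger $t$ of this template. Then
$(K,s\mapsto e(\vec y))\conv^\pi$ implies $(K,s\mapsto e'(\vec y))\conv^\pi$.
\end{lem}
\begin{proof}
For $\pG$, fill the holes of $K$ with the gate and apply
Lemmas~\ref{lem:def}(2) and~\ref{lem:single}. For $\pLR$, add a fresh binding
$t\mapsto\lambda u.u$. The $\pG$-runs of the extended template are the
$\pLR$-runs of the original one, so the first case applies.
\end{proof}

\subsection*{Induction over rounds}

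\begin{prop}[One round]
\label{prop:round}
Assume $e\ev e'$. Let $t$ be enabled in the template $K$, and suppose that
every $t$-round from $K$ under $\pL$ ends in a template that converges under
$\pLR$. Then $K\conv^\pLR$.
\end{prop}
\begin{proof}
Suppose first that the binding of $t$ is not an \amb. Then $t$ is independent,
and by Lemma~\ref{lem:indep} it suffices to consider the $t$-successors of $K$
under $\pLR$. A $t$-successor under $\pL$ converges by assumption, since a
single $t$-step is a $t$-round. The only other possible successor opens a hole
to $e'$, and it converges by Lemma~\ref{lem:exch}.

Now suppose that $t$ is bound to an \amb. Then $t$ is a trigger, and its next
step gives it a value. The policy $\pG$ agrees with $\pL$ until that step and
with $\pLR$ afterwards. So every fair $\pG$-run from $K$ begins with a
$t$-round under $\pL$ and continues as a fair $\pLR$-run. By the assumption,
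$K\conv^{\pG}$.

Let $K=K_0,K_1,\ldots$ be a fair $\pLR$-run, and let its $t$-step end in $K_n$.
We show that $K_i\conv^{\pG}$ for all $i\le n$, by induction on $i$. If the
move from $K_i$ to $K_{i+1}$ is idle or is a step under $\pL$, then it
preserves convergence under $\pG$. Otherwise
\[
K_i=(J,s\mapsto\Box\vec y)\quad\text{and}\quad K_{i+1}=(J,s\mapsto e'(\vec y)).
\]
The template $J,s\mapsto e(\vec y)$ is a $\pG$-successor of $K_i$, so it
converges under $\pG$. Since $t$ is a trigger in $K_i$, Lemma~\ref{lem:exch}
gives $K_{i+1}\conv^{\pG}$.

In $K_n$ the variable $t$ has a value, so $K_n\conv^{\pG}$ means
$K_n\conv^\pLR$. The run therefore contains a final state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $e\ev e'$. By induction on $\beta$, every template $K$ with
$K\conv^\pL_\beta$ satisfies $K\conv^\pLR$. This is trivial if $K$ is final,
and otherwise it follows from the induction hypothesis and
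Proposition~\ref{prop:round}. Moreover, every fair $\pR$-run is a fair
$\pLR$-run. With Lemmas~\ref{lem:strat} and~\ref{lem:def}(1) we obtain
\[
\fl{K}{e}\conv\ \Rightarrow\ K\conv^\pL\ \Rightarrow\ K\conv^\pLR\ \Rightarrow\
K\conv^\pR\ \Rightarrow\ \fl{K}{e'}\conv .
\]
For a closing context $C$, take $K=\{r\mapsto C[\Box\vec x]\}$. This proves
$e\ctx e'$.

Conversely, let $H,s\mapsto[\cdot]$ be an evaluation context with root $r$, and
let $C$ be $\LET{H,\,s=[\cdot]}{r}$. Up to renaming, the only step of
$\{r_0\mapsto C[e]\}$ leads to $H,s\mapsto e,r_0\mapsto r$ with root $r_0$. By
Lemmas~\ref{lem:indep} and~\ref{lem:basic}, $C[e]\conv$ if and only if
$(H,s\mapsto e)\conv$. The same holds for $e'$, so $e\ctx e'$ implies
$e\ev e'$.
\end{proof}

\section{CIU theorem for fair threads}
\label{sec:threads}

We now consider a call-by-value language with shared store. Here $\ell$ ranges
over locations and \texttt{let} is sequential composition:
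\begin{align*}
k &::= \langle\rangle\mid\kw{true}\mid\kw{false}\mid\ell
\qquad\qquad
v ::= x\mid k\mid\langle v,v\rangle\mid\kw{rec}\,f\,x.M\\
A &::= \kw{ref}\,v\mid{!v}\mid v:=v\mid\kw{cas}(v,v,v)\mid\kw{fork}\,M\\
M,N,e &::= v\mid A\mid v\,v\mid\kw{proj}_i\,v\mid\IF{v}{M}{N}\mid\LET{x=M}{N}\\
E &::= [\cdot]\mid\LET{x=E}{M}.
\end{align*}
A configuration $(h,T)$ consists of a finite store $h$ of closed values and a
finite map $T$ from thread names to closed terms. It includes a main thread,
and all its locations are allocated. A thread steps by reducing a redex inside
an evaluation context $E$.

The \emph{pure} steps are the usual ones for application, projection,
conditionals and $\LET{x=v}{N}$. The \emph{actions} $A$ return a value in one
atomic step. They allocate, read or write a location, or add a thread with a
fresh name; writing and forking return $\langle\rangle$. The action
$\kw{cas}(\ell,k,v)$ writes $v$ and returns $\kw{true}$ if $h(\ell)=k$, and
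otherwise returns $\kw{false}$. Operands of the wrong form are stuck.

The tasks are the thread names. Whether a thread is enabled depends only on its
own term, so the system is persistent. As final states we take either the
configurations whose main thread is a value, or those in which all threads are
values. The results hold for both choices.

Programs and their contexts contain no locations. A closed program is run as
the main thread with an empty store, and $\ctx$ is defined as before. Fix
programs $e,e'$ with free variables $\vec x$, and write $e(\vec v)$ for
$e[\vec v/\vec x]$.

\begin{defi}[CIU preorder]
We write $e\ciu e'$ if
\[
(h,(T,s\mapsto E[e(\vec v)]))\conv\quad\text{implies}\quad
(h,(T,s\mapsto E[e'(\vec v)]))\conv
\]
for all $h,T,s,E$ and closed values $\vec v$ whose locations are allocated in
$h$.
\end{defi}

\begin{thm}[CIU theorem]
\label{thm:ciu}
$e\ctx e'$ if and only if $e\ciu e'$.
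\end{thm}

\subsection*{Templates with a flag}

Templates are now configurations that may contain terms $\Box\vec v$. These
terms are not values, but the values $\vec v$ may contain further holes under
$\kw{rec}$. Filling replaces holes from the inside out, and commutes with
substitution. A thread $E[\Box\vec v]$ opens to $E[e(\vec v)]$ under $\pL$ and
to $E[e'(\vec v)]$ under $\pR$.

Fix a location $\ell$. A template is \emph{flagged} if $\ell$ holds a Boolean
and otherwise occurs only in assignments $\ell:=\kw{true}$. Steps preserve this
property. On flagged templates, the policy $\pF$ agrees with $\pL$ while $\ell$
holds $\kw{false}$ and with $\pR$ while it holds $\kw{true}$. The corresponding
gate is
\[
g=\bigl(\LET{b={!\ell}}{\IF{b}{e'}{e}}\bigr)\qquad(b\text{ fresh}).
\]

\begin{lem}[Definability]
\label{lem:def2}
$K\conv^\pL$ if and only if $\fl{K}{e}\conv$, and $K\conv^\pR$ if and only if
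$\fl{K}{e'}\conv$. If $K$ is flagged, then $K\conv^\pF$ if and only if
$\fl{K}{g}\conv$.
\end{lem}
\begin{proof}
Call a thread \emph{plain} if it is not of the form $E[\Box\vec v]$. A plain
thread and its filling are both values, are both stuck, or have corresponding
steps. Opening makes a thread plain, since $e$ and $e'$ contain no holes and
the holes in $\vec v$ lie under $\kw{rec}$.

For $\pL$, lift a run of $\fl{K}{e}$ by opening holes at once, and project a
run of $K$ by turning openings into idle moves. A thread has at most one
opening between two other steps, and in a fair run a pending opening is
eventually performed. So both translations preserve fairness, and preserve
whether a final state is reached. The case of $\pR$ is symmetric.

For $\pF$, an opening corresponds to the read of $\ell$ in $g$, which is
followed by two pure steps. Simulate an opening by these three steps in
succession. In the other direction, send the read to the opening and the two
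pure steps to idle moves. In a fair run these pure steps are eventually
performed, so again divergent runs translate to divergent runs.
\end{proof}

\begin{lem}[Exchange]
\label{lem:exch2}
Assume $e\ciu e'$. Replacing one thread $E[e(\vec v)]$ of a template by
$E[e'(\vec v)]$ preserves convergence under $\pR$. If the templates are
flagged, it also preserves convergence under $\pF$.
\end{lem}
\begin{proof}
Fill the holes with $e'$ or $g$, respectively. The two resulting configurations
have the form required in the definition of $\ciu$. Now apply
Lemma~\ref{lem:def2}.
\end{proof}

\begin{prop}[One round]
\label{prop:round2}
Assume $e\ciu e'$. Let $t$ be enabled in the template $K$, and suppose that
every $t$-round from $K$ under $\pL$ ends in a template that converges under
$\pR$. Then $K\conv^\pR$.
\end{prop}
\begin{proof}
If the next step of $t$ is pure or an opening, it commutes with the steps of
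the other threads, so $t$ is independent under $\pR$. The $t$-successor under
$\pL$ converges under $\pR$ by assumption. The $t$-successor under $\pR$ is the
same template, or converges by Lemma~\ref{lem:exch2}. Lemma~\ref{lem:indep}
gives $K\conv^\pR$.

Otherwise thread $t$ is $E[A]$ for an action $A$. By renaming, assume that
$\ell$ is not used by $K$ or by the runs of $K$ that we consider. For a
template $J$ that does not use $\ell$, let $J^+$ be $J$ with
$\ell\mapsto\kw{true}$ added. Then $J^+\conv^\pF$ if and only if $J\conv^\pR$.
If thread $t$ of $J$ is $E[A]$, let $J^-$ be $J$ with $\ell\mapsto\kw{false}$
added and with that thread replaced by
\[
E[\LET{y=A}{\LET{z=(\ell:=\kw{true})}{y}}].
\]
The next four steps of this thread are the action, a pure step, the assignment
and another pure step.

We first show that $K^-\conv^\pF$. A fair run of $K^-$ eventually performs the
assignment; let $J_1$ be the template just after it. All earlier openings are
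to $e$. Erasing the added code from this part of the run gives a $t$-round from
$K$ under $\pL$, ending in some $K'$. By assumption $K'\conv^\pR$, and hence
$(K')^+\conv^\pF$. The template $(K')^+$ is obtained from $J_1$ by the
remaining pure step of $t$, which is independent. So $J_1\conv^\pF$, and the
run contains a final state.

Now let $K=K_0,K_1,\ldots$ be a fair $\pR$-run whose first $t$-step leads from
$K_n$ to $K_{n+1}$. We show that $K_i^-\conv^\pF$ for $i\le n$, by induction on
$i$. A step of another thread that is not an opening is also a step from
$K_i^-$ to $K_{i+1}^-$. If the step opens a hole to $e'$, then $K_i^-$ can open
the same hole to $e$, and Lemma~\ref{lem:exch2} gives $K_{i+1}^-\conv^\pF$.
Finally, four consecutive steps of $t$ lead from $K_n^-$ to $K_{n+1}^+$. Hence
$K_{n+1}\conv^\pR$, and the run contains a final state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ciu}]
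Assume $e\ciu e'$. By induction on $\beta$ and Proposition~\ref{prop:round2},
$K\conv^\pL_\beta$ implies $K\conv^\pR$. By Lemmas~\ref{lem:strat}
and~\ref{lem:def2}, $\fl{K}{e}\conv$ implies $\fl{K}{e'}\conv$. Taking
$C[\Box\vec x]$ as the main thread gives $e\ctx e'$.

Conversely, let $h,T,s,E,\vec v$ be given, and replace locations by fresh
variables. Let $C$ allocate one reference for each of these variables, assign
to them the contents of $h$, fork all threads other than the main one, and
continue as the main thread. For thread $s$ it uses the code
$E[\LET{x_1=v_1}{\cdots\LET{x_m=v_m}{[\cdot]}}]$. Then $C[e]$ reduces to the
configuration $(h,(T,s\mapsto E[e(\vec v)]))$. Each step of this reduction is
unique for its thread up to fresh names. It is also independent, being pure, a
fork, or taken when there is only one thread. By Lemma~\ref{lem:indep}, $C[e]$
converges if and only if the configuration does. The same holds for $e'$.
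\end{proof}

\section{Applications}
\label{sec:app}

We return to the call-by-need calculus. We first derive some equivalences from
the context lemma, and then show that its evaluation contexts must be allowed
to be cyclic.

\subsection*{Laws for amb and sharing}

\begin{prop}
For all terms $M,N,P$ and every unary constructor $c$,
\begin{gather*}
(\lambda x.M)\,y\cong M[y/x],\qquad c\,(M\oplus N)\cong(c\,M)\oplus(c\,N),\\
\AMB{M}{N}\cong\AMB{N}{M},\qquad \AMB{M}{\Omega}\cong M,\\
\AMB{(\AMB{M}{N})}{P}\cong\AMB{M}{(\AMB{N}{P})}.
\end{gather*}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:spec}, it suffices to bind the two
sides to a variable $s$ in a heap $H$ and compare them in the parallel system.
By Lemmas~\ref{lem:indep} and~\ref{lem:basic}, we may perform independent steps
first and delete unused bindings. This gives the first law. It also shows that
a heap with a binding $z\mapsto M\oplus N$ converges if and only if it
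converges both with $z\mapsto M$ and with $z\mapsto N$. So each side of the
second law converges if and only if both $H,s\mapsto c\,z,z\mapsto M$ and
$H,s\mapsto c\,z,z\mapsto N$ do.

For the remaining laws, perform the \texttt{let} steps that bind $M,N,P$ to
fresh variables $m,n,p$. Commutativity is then immediate. For the unit law, the
variable bound to $\Omega$ never gets a value, so $s$ behaves as if it were
bound to $m$. By Lemma~\ref{lem:basic}(3) that heap converges if and only if a
renaming of $H,s\mapsto M$ does.

For associativity, each side has one inner \amb, bound to a variable $a$ that
only $s$ mentions. Erasing $a$ from a fair run gives a fair run of the system
in which $s$ may copy the value of any of $m,n,p$. Conversely, every fair run
of that system arises in this way from either side. If $s$ copies an operand of
$a$, perform the step at $a$ immediately before the step at $s$. If $s$ copies
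the third variable, schedule $a$ fairly afterwards. If $s$ never steps, then
none of $m,n,p$ gets a value and $a$ is never enabled.
\end{proof}

\subsection*{Necessity of cyclic sharing}

If only non-recursive \texttt{let} is allowed, then every heap reachable from a
program is acyclic, where each variable points to the free variables of its
binding. Recursion is still available by self-application. We show that the
context lemma fails for this fragment, by adapting Levy's call-by-name
counterexample~\cite{Levy}. Let $\kw Z$ be a nullary constructor, let $\kw S$
and $\kw B$ be unary constructors, and put
\begin{align*}
e&=\bigl(\LET{z=\kw Z}{\LET{p=\kw B\,z,\ q=\SEQ{x}{(\kw B\,x)}}{\AMB{p}{q}}}\bigr),\\
e'&=\bigl(\LET{z=\kw Z}{\LET{n=\AMB{z}{x}}{\kw B\,n}}\bigr).
\end{align*}
Both terms return a box that contains $\kw Z$ or the value of $x$. The first
makes its choice before it returns, and the second may do so afterwards.

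\begin{thm}
\label{thm:acyclic}
For these terms, $(H,s\mapsto e)\conv$ implies $(H,s\mapsto e')\conv$ whenever
the heaps are acyclic. However, $C[e]\conv$ holds and $C[e']\conv$ fails for a
context $C$ without recursive \textup{\texttt{let}}.
\end{thm}
\begin{proof}
We work in the parallel system. Assume $(H,s\mapsto e)\conv$. Since
\texttt{let} steps are independent, it suffices to consider a fair run of
\[
H,\ s\mapsto\kw B\,n,\ z\mapsto\kw Z,\ n\mapsto\AMB{z}{x}.
\]
At some point $n$ copies the value $V$ of a variable $w\in\{z,x\}$. Let $J$ be
the heap just after this step. Let $X$ consist of the variables initially
reachable from $x$, including $x$, and those allocated by steps at members of
$X$. By acyclicity, $X$ contains none of $s,z,n$. Steps in $X$ read only
variables in $X$. So we can reorder the steps leading to $J$, performing first
those in $X$, then the step at $n$, and then the rest. Thus $J$ is reachable
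from
\[
J_1=(H_1,\ s\mapsto\kw B\,n,\ z\mapsto\kw Z,\ n\mapsto V),
\]
where $H_1$ is the result of the steps in $X$ and $w$ has the value $V$.

Starting from $H,s\mapsto e$, perform the \texttt{let} steps and the same steps
in $X$. If $w=z$, let $s$ copy $p$. If $w=x$, perform the step at $q$ and let
$s$ copy $q$. After deleting $p$ and $q$, we see that
$H_1,s\mapsto\kw B\,w,z\mapsto\kw Z$ converges. By Lemma~\ref{lem:basic}(3), so
does $H_1,s\mapsto\kw B\,n,z\mapsto\kw Z,n\mapsto w$. This heap steps to $J_1$,
and therefore $J\conv$. This proves the first claim.

For the second claim, let $C$ be
\begin{align*}
&\LET{f=\lambda g.\,\LET{x=(\CASE{g\,g}{\kw B\,m\to\kw S\,m})}{[\cdot]}}{}\\
&\LET{u=\lambda h.\lambda k.\,\CASE{k}{\kw Z\to\kw Z;\ \kw S\,m\to h\,h\,m}}{}\\
&\CASE{f\,f}{\kw B\,k\to u\,u\,k}.
\end{align*}
A fair parallel run evaluates the body of $f$ at an infinite sequence of
variables $s_0,s_1,\ldots$, each with its own instances $x_i,z_i$ of $x,z$. The
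variable $x_i$ gets the value $\kw S\,m$ if, and only after, $s_{i+1}$ gets the
value $\kw B\,m$. The root gets a value if and only if the box at $s_0$
contains a finite numeral.

In $C[e]$, every $s_i$ gets the value $\kw B\,z_i$ or $\kw B\,x_i$, and the
second is possible only after $s_{i+1}$ has got a value. There is no infinite
decreasing sequence of times, so there is a least $i$ such that $s_i$ gets
$\kw B\,z_i$. The box at $s_0$ then contains the numeral $i$. Hence
$C[e]\conv$.

In $C[e']$, every $s_i$ gets the value $\kw B\,n_i$ without waiting, so every
$x_i$ gets the value $\kw S\,n_{i+1}$. A fair run can delay each $n_i$ until
then and let it copy $x_i$. The resulting numeral is infinite, and the run is
divergent.
\end{proof}

In the full calculus these two terms are separated by an evaluation context, as
Theorem~\ref{thm:main} requires. It binds $x$ to
$\CASE{s}{\kw B\,m\to\kw S\,m}$ and traverses the contents of the box at $s$.

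\section{Scope of the results}

Theorem~\ref{thm:main} is proved for the heap semantics of
Section~\ref{sec:lang}. Earlier presentations of call-by-need
\amb~\cite{Moran,SabelSS} build a scheduler into the reduction rules.
Remark~\ref{rem:fair} covers the fairness guarantee that such schedulers give,
but we have not written out a translation from those calculi. The gate uses
\texttt{seq}, and we do not know whether the context lemma holds without it.

Theorem~\ref{thm:ciu} concerns primitives that never block, for which weak and
strong fairness coincide. Locks programmed with $\kw{cas}$ are included.
Primitive blocking operations make the system non-persistent, and are not
covered by the proof.

\end{document}
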